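\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\DD}{\mathcal D}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}
\title{Quasi-stationary measures for simple exclusion:\\ exact rate of convergence and arbitrary initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Symmetric simple exclusion on $\ZZ^d$ is conditioned to keep the origin empty up to time $t$. For $d\ge5$ and Bernoulli initial data, Asselah and Ferrari proved that the density of the conditioned law converges in $L^2$. We find the leading term of the error: in every $L^p$, $p<\infty$, its norm is asymptotic to a positive constant, which we identify, times $t^{1-d/4}$. For all $d\ge3$, we also determine the conditioned law at large times uniformly over all initial configurations. As a consequence, there is exactly one quasi-stationary measure for each decay rate in $[0,2d]$, with no regularity assumption.
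\end{abstract}

{\em Keywords and phrases}: exclusion process, Yaglom limit, rate of convergence, quasi-stationary measures, stable polynomials.

{\em AMS subject classification numbers}: 60K35, 82C22, 60J25.

\section{Introduction}
In the symmetric simple exclusion process $\{\eta_t\}$ on $\ZZ^d$, each bond exchanges the occupation numbers of its endpoints at rate one. Call $\tau$ the first time a particle sits at the origin, and $\nu_\rho$ the Bernoulli measure of density $\rho$. Start from $\nu_\rho$, and let $f_t\,d\nu_\rho$ be the law of $\eta_t$ given $\{\tau>t\}$. The main theorem of Asselah and Ferrari \cite{af} states that, for $d\ge5$, $f_t$ converges in $L^2(\nu_\rho)$ to a function $f$ with finite moments. The measure $d\mu_\rho=f\,d\nu_\rho$ is quasi-stationary, and under it $\tau$ is exponential with some rate $\lambda(\rho)$. That theorem leaves two questions open: how fast is the convergence, and what happens for other initial data?

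We answer the first one by showing that, in every $L^p(\nu_\rho)$ with $p<\infty$,
\begin{equation}\label{i1}
f_t=f\Big(1+\lambda'(\rho)\sum_{x\neq0}(\eta(x)-\rho)\int_t^\infty p_s(x)\,ds\Big)+o(t^{1-d/4}),
\end{equation}
where $p_s$ is the random walk kernel. The correction is of exact order $t^{1-d/4}$. We also obtain the second term in the tail of $\tau$, and the order of growth of the moments of $f$.

For the second question we only need $d\ge3$. Uniformly in the initial configuration $\eta$, for continuous $\varphi$,
\begin{equation}\label{i2}
E^\eta[\varphi(\eta_t)\,|\,\tau>t]=\int\varphi\,d\mu_{m_t(\eta)}+o(1),
\qquad m_t(\eta)=\sum_xp_t(x)\eta(x).
\end{equation}
It follows that the $\mu_\rho$ are the only quasi-stationary measures. This is the conditioned counterpart of the ergodic theorems of Liggett and Spitzer \cite[Chapter VIII]{l1}. Its proof also supplies the coefficient $\lambda'(\rho)$ in \eqref{i1}.

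The closest earlier works are the following. Asselah and Dai Pra \cite{ad1} constructed quasi-stationary measures as Ces\`aro limits, and proved $\lambda(\rho)>0$ for $d\ge3$. Uniqueness is proved in \cite{af} for $d\ge5$ among measures with a density in $L^2(\nu_\rho)$. In \cite{ad2}, the key estimate of \cite{af} is reproved by a monotonicity method, and convergence is extended to initial laws with a density in $L^2(\nu_\rho)$, again for $d\ge5$. These results give no rate and do not cover deterministic initial data. A non-rigorous study of the survival of a large target, for random and deterministic data, is in \cite{mvk}.

\section{Notations and Results}
Throughout, $d\ge3$. Let $V=\ZZ^d\setminus\{0\}$, let $\N$ be the set of neighbors of $0$, and let $\Omega=\{0,1\}^V$; the origin is initially empty. Configurations are identified with subsets of $V$. For an unordered bond $b$ of $V$, $\eta^b$ is $\eta$ with the values at the ends of $b$ exchanged, $\varphi^b(\eta)=\varphi(\eta^b)$, and $\nabla_b\varphi=\varphi^b-\varphi$. The semigroup $S_t\varphi(\eta)=E^\eta[\varphi(\eta_t);\tau>t]$ has generator
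\[
\LL=\sum_b\nabla_b-W,\qquad W(\eta)=\sum_{y\in\N}\eta(y).
\]
It preserves continuous functions, and $S_t1\ge e^{-2dt}$. For a probability measure $\pi$, let $\pi_t=T_t\pi$ be the law of $\eta_t$ under $P_\pi(\cdot\,|\,\tau>t)$. For local $\varphi$,
\begin{equation}\label{evol}
\frac d{dt}\pi_t(\varphi)=\pi_t(\LL\varphi)+\pi_t(W)\pi_t(\varphi),
\qquad P_\pi(\tau>t)=e^{-\int_0^t\pi_s(W)ds}.
\end{equation}
The measure $\pi$ is quasi-stationary if $T_t\pi=\pi$ for all $t$. Its decay rate is then $\pi(W)$.

A \emph{profile} is an element $a\in[0,1]^V$; constants and configurations are profiles. Let $\nu_a$ be the product measure with marginals $a$, and put
\[
Z_t(a)=P_{\nu_a}(\tau>t),\qquad m_t(a)=\sum_{x\in V}p_t(x)a_x .
\]
Here $p_t$ is the law of the walk on $\ZZ^d$ which starts at $0$ and jumps to each neighbor at rate one. Set
\[
G_t=\int_0^tp_s\,ds,\qquad \Gamma_t=\int_t^\infty p_s\,ds,\qquad h(x)=\frac{G_\infty(x)}{G_\infty(0)},
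\]
so that $h(x)$ is the probability of hitting $0$ from $x$. We use the standard facts that $p_t(x)\le p_t(0)\sim(4\pi t)^{-d/2}$, that $h(x)\le C(1+|x|)^{2-d}$, and that
\begin{equation}\label{shift}
\lim_{t\to\infty}\sum_y|p_{t+s}(x+y)-p_t(y)|=0\quad\text{for fixed }s,x.
\end{equation}

Our main result concerns $d\ge5$. Norms $\|\cdot\|_p$ are those of $L^p(\nu_\rho)$, $f_t=dT_t\nu_\rho/d\nu_\rho$ and $f=d\mu_\rho/d\nu_\rho$. By Theorem~\ref{th2} below, $\lambda'(\rho)$ exists and is positive. Define
\[
\xi_t=\lambda'(\rho)\sum_{x\in V}\Gamma_t(x)(\eta(x)-\rho),\qquad
\kappa=\frac{4\rho(1-\rho)\lambda'(\rho)^2}{(4\pi)^{d/2}(d-2)(d-4)} .
\]

\begin{theorem}\label{th1}
Let $d\ge5$ and $0<\rho<1$, and let $\zeta$ be a standard Gaussian variable.

(i) For $1\le p<\infty$, we have $\|f_t-f-f\xi_t\|_p=o(t^{1-d/4})$ and
\[
\lim_{t\to\infty}(2t)^{d/4-1}\|f_t-f\|_p=\sqrt\kappa\,\|f\|_p\,(E|\zeta|^p)^{1/p}.
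\]

(ii) As $t\to\infty$,
\[
P_{\nu_\rho}(\tau>t)=\frac{e^{-\lambda(\rho)t}}{\|f\|_2^2}\Big(1+(\kappa+o(1))\,t^{2-d/2}\Big).
\]

(iii) There are $c,C>0$ such that, for all large $p$,
\[
c\,p^{d/(d-2)}\le\log\int f^p\,d\nu_\rho\le C\,p^{d/(d-2)}.
\]
\end{theorem}

\begin{remark}
The case $p=1$ shows that the total variation distance between $T_t\nu_\rho$ and $\mu_\rho$ is asymptotic to $\sqrt{\kappa/(2\pi)}\,(2t)^{1-d/4}$. In \cite{af}, the origin is initially occupied with probability $\rho$. This multiplies $P(\tau>t)$ by $1-\rho$ and the densities by $(1-\eta(0))/(1-\rho)$, and leaves the theorem unchanged.
\end{remark}

\begin{theorem}\label{th2}
Let $d\ge3$. There is a weakly continuous family $\{\mu_\rho,\ 0\le\rho\le1\}$ of quasi-stationary measures such that, for every continuous $\varphi$,
\begin{equation}\label{unif}
\lim_{t\to\infty}\ \sup_{a\in[0,1]^V}\big|T_t\nu_a(\varphi)-\mu_{m_t(a)}(\varphi)\big|=0 .
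\end{equation}
The rate $\lambda(\rho)=\mu_\rho(W)$ is a convex increasing bijection from $[0,1]$ onto $[0,2d]$, and is analytic on $[0,1[$.
\end{theorem}

For constant profiles, \eqref{unif} reduces to the existence of the Yaglom limit, which \cite{af} conjectured for $d=3,4$. The point of the theorem is the uniformity in $a$, which gives the following.

\begin{corollary}\label{cor}
Let $d\ge3$.

(i) Every quasi-stationary measure is one of the $\mu_\rho$. Thus there is exactly one for each decay rate in $[0,2d]$.

(ii) For $\eta\in\Omega$, $T_t\delta_\eta\to\mu_\rho$ weakly if and only if $m_t(\eta)\to\rho$.

(iii) If $\pi$ has a density in $L^p(\nu_\rho)$ for some $p>1$, then $T_t\pi\to\mu_\rho$ weakly.
\end{corollary}

Uniqueness at a given rate fails for $d=1$. Fill every site of $V$ but one, and place the hole at $x\ge1$ with probability $2^{-x}$. This law and its mirror image are both quasi-stationary with rate $3/2$.

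Both theorems start from the next proposition. For finite $A\subset V$, put
\[
K_t(a;A)=T_t\nu_a(\eta\supset A),\qquad J^t_x(a)=-\frac{\partial}{\partial a_x}\log Z_t(a).
\]
A measure is \emph{negatively associated} if increasing local functions of disjoint sets of coordinates have nonpositive covariance.

\begin{proposition}\label{prop}
Let $d\ge3$ and $t\ge0$, and let $a$ be a profile.

(i) $z\mapsto K_t(za;A)$ extends analytically to $|z|<1$, with $|K_t(za;A)|\le|z|^{|A|}$.

(ii) $T_t\nu_a$ is negatively associated, and under it $\sum_y|\Cov(\eta(x),\eta(y))|\le1/2$ for all $x$.

(iii) $T_t\nu_a$ is stochastically increasing in $a$, and $J_x^t(a)$ is increasing in $a$.

(iv) $0\le J^t_x(a)\le Ch(x)$ and $\sum_xJ_x^t(a)\le Ct$, where $C$ depends only on $d$.
\end{proposition}

The pointwise bound in (iv) is the key estimate of \cite{af}, and its constant below is that of \cite{ad2}. We reprove it because we also need the bound on the sum.

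Here is an outline. For Theorem~\ref{th2}, we first thin the initial profile by a factor $z<1$. Limits of the correlation functions are analytic in $z$, and are determined order by order by the density at infinity. Configurations correspond to $z=1$, where analyticity is lost. There, monotonicity gives one inequality, and an asymptotic log-convexity of $P(\tau>t)$ gives the other. For Theorem~\ref{th1}, a Hardy-type inequality shows that $f_t/f$ depends mostly on the sites at distance of order $\sqrt t$. The effect of these sites is computed by differentiating the asymptotics of $\log Z_t(a)$ in $a$.

Section~\ref{s3} proves Proposition~\ref{prop}, and Section~\ref{s4} proves Theorem~\ref{th2} and its corollary. Section~\ref{s5} gives a priori bounds for $d\ge5$, including Theorem~\ref{th1}(iii). Section~\ref{s6} completes the proof of Theorem~\ref{th1}.

\section{Proof of Proposition~\ref{prop}}\label{s3}
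\subsection{Reduction to finite volume}
Realize the process by stirring. Let $X$ be the set of sites of $V$ whose stirring trajectory visits $0$ by time $t$, and let $Y$ be the set of starting points of the trajectories which are in $A$ at time $t$. Then
\[
Z_t(a)=\EE\prod_{x\in X}(1-a_x),\qquad
Z_t(a)K_t(a;A)=\EE\Big[\prod_{x\in X}(1-a_x)\prod_{y\in Y}a_y;\ Y\subset V\setminus X\Big].
\]
The size of $X$ is at most the number of marks on the bonds at $0$, which is Poisson with mean $2dt$. So both expectations make sense for bounded complex $a$, and can be differentiated under the expectation.

If only the marks inside $[-R,R]^d$ are used, then almost surely $X$ and $Y$ are unchanged for large $R$. The two expectations and their derivatives are therefore limits of their versions in a box. It suffices to prove (i)--(iii) in a box, together with the bound $|Z_t(za)|\ge e^{-2dt}$ for $|z|<1$.

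\subsection{Zeros and negative association}
We use two results of Borcea, Br\"and\'en and Liggett \cite{bbl}. Let $D$ be the open upper half-plane.
\begin{itemize}
\item[(A)] Let $g$ be a complex polynomial, affine in each variable, with no zero in $D^n$. Let $\tilde g$ be obtained by exchanging two variables. Then $\theta g+(1-\theta)\tilde g$ has no zero in $D^n$ for $0\le\theta\le1$. (See also \cite[Section 5]{l2}.)
\item[(B)] A probability measure on $\{0,1\}^n$ whose generating polynomial has no zero in $D^n$ is negatively associated \cite[Theorem 4.9]{bbl}.
\end{itemize}
Applying the same M\"obius map to all variables shows that (A) also holds when $D$ is an open disc.

In a box, the polynomial $E[\prod_xw_x^{\eta_t(x)};\tau>t]$ evolves by an invertible linear map. By Trotter's formula, this map is a limit of compositions of the operations in (A) and of substitutions $w_y\mapsto e^{-s}w_y$, $y\in\N$. These substitutions map $D$ into itself when $0\in\overline D$. For such a disc or half-plane, Hurwitz's theorem shows that the evolution preserves the absence of zeros with all variables in $D$.

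\medskip\noindent{\em Proof of (i).} Let $0<|z|<1$ and $D=\{|w-1|<1/|z|\}$. The initial polynomial $\prod_x(1+za_x(w_x-1))$ has no zero with all $w_x\in D$, so neither has the polynomial at time $t$. In particular $Z_t(za)\ne0$. Taking $w=1+u1_A$, we see that
\[
\sum_{B\subset A}K_t(za;B)u^{|B|}\neq0\quad\text{for }|u|<1/|z|.
\]
This polynomial in $u$ has constant term $1$, so its coefficient of degree $|A|$ has modulus at most $|z|^{|A|}$. Finally, $\partial_tZ_t=-Z_t\sum_{y\in\N}K_t(\{y\})$ gives $|Z_t(za)|\ge e^{-2dt}$.

\medskip\noindent{\em Proof of (ii) and (iii).} Start from $\prod_x((1-a_x)v_x+a_xw_x)$, evolve the variables $w$, and take for $D$ the upper half-plane. By (B), the vector $(1-\eta_0,\eta_t)$ is negatively associated given $\{\tau>t\}$. The sum of its coordinates is constant. Thus the covariances of $\eta_t(x)$ with the other coordinates are nonpositive and add up to $-\operatorname{Var}\eta_t(x)$. This proves (ii).

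For (iii), we may assume by continuity that $\chi_x=a_x(1-a_x)>0$ for all $x$. For increasing $\varphi$ and $x\ne y$,
\begin{align*}
\chi_x\,\partial_{a_x}T_t\nu_a(\varphi)&=\Cov(\eta_0(x),\varphi(\eta_t)\,|\,\tau>t)\ge0,\\
\chi_x\chi_y\,\partial_{a_y}J_x^t(a)&=-\Cov(\eta_0(x),\eta_0(y)\,|\,\tau>t)\ge0 .
\end{align*}
Also $\partial_{a_x}J^t_x=(J_x^t)^2\ge0$, because $Z_t$ is affine in $a_x$.

\subsection{A single hole: proof of (iv)}
We return to infinite volume. Clearly $J^t_x\ge0$, and $J_x^t(a)\le J_x^t(1)$ by (iii). Let $\Delta_V$ be the graph Laplacian of $V$. A single hole moves with generator $\Delta_V$, and $W=2d-1_\N(y)$ when it is at $y$. Hence
\[
J_x^t(1)=\frac{Z_t(V\setminus\{x\})}{Z_t(V)}-1=v_t(x)-1,\qquad v_t=e^{t(\Delta_V+1_\N)}1 .
\]
The value $q$ of $h$ on $\N$ is the return probability of the simple random walk, and $q<1/2$ for $d\ge3$ (see \cite[Section 3.3]{af}). Since $\Delta_Vh=-(1-q)1_\N$, the function $\bar v=1+h/(1-2q)\ge1$ satisfies $(\Delta_V+1_\N)\bar v=0$. Thus $v_t\le\bar v$. By Duhamel's formula,
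\[
\sum_x(v_t(x)-1)=\int_0^t\sum_{y\in\N}v_s(y)\,ds\le Ct,
\]
which completes the proof.\qed

\section{Proof of Theorem~\ref{th2}}\label{s4}
Call $(t_n,a^n)$ a \emph{$\rho$-sequence} if $t_n\to\infty$ and $m_{t_n}(a^n)\to\rho$. In that case $(t_n+s,za^n)$ is a $z\rho$-sequence for all real $s$ and $z\in[0,1]$, by \eqref{shift}. Let $\M_\rho$ be the set of weak limits of $T_{t_n}\nu_{a^n}$ along $\rho$-sequences. By compactness, \eqref{unif} follows if $\M_\rho=\{\mu_\rho\}$ for a weakly continuous family $\mu_\rho$.

\subsection{Density at infinity}
Write $S_u(A,B)$ for the kernel of $S_u$ on finite configurations.

\begin{lemma}\label{far}
Fix a finite set $A$. As $u\to\infty$, uniformly in $\pi\in\M_\rho$,
\[
\pi(|m_u-\rho|)\to0\qquad\text{and}\qquad\sum_BS_u(A,B)\,\big|\pi(\eta\supset B)-\rho^{|A|}\big|\to0 .
\]
\end{lemma}

\begin{proof}
By \eqref{evol}, the density $r_t(x)=T_t\nu_a(\eta(x))$ solves
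\begin{equation}\label{dens}
\partial_tr_t(x)=\Delta_Vr_t(x)-\Cov_{T_t\nu_a}(\eta(x),W),\qquad x\in V.
\end{equation}
Put $r_t(0)=a_0=0$. By Proposition~\ref{prop}(ii), $\partial_tr_t-\Delta r_t$ is bounded in $\ell^1(\ZZ^d)$, where $\Delta$ is the Laplacian of $\ZZ^d$. Since $\|p_s\|_{\ell^4}\le C(1+s)^{-3d/8}$ is integrable, Duhamel's formula gives $\|r_t-p_t*a\|_{\ell^4}\le C$. By \eqref{shift} and Fatou's lemma, the density $r$ of any $\pi\in\M_\rho$ satisfies $\|r-\rho\|_{\ell^4}\le C$. The measure $\pi$ also inherits Proposition~\ref{prop}(ii). Thus $\pi(|m_u-\rho|)\le C\|p_u\|_{\ell^{4/3}}+\|p_u\|_{\ell^2}\to0$.

Both $1_{\{\eta\supset B\}}$ and $\sum_{y\in B}\eta(y)-1_{\{\eta\supset B\}}$ are increasing, so their covariances with $\eta(x)$, $x\notin B$, are nonpositive. Induction on $|B|$ gives the standard bound
\[
|\pi(\eta\supset B)-\rho^{|B|}|\le\sum_{x\in B}|r(x)-\rho|+\sum_{x,y\in B,\ x\ne y}|\Cov_\pi(\eta(x),\eta(y))| .
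\]
Now $S_u(A,\cdot)$ is dominated by the law of the exclusion process $A_u$ on $\ZZ^d$ started from $A$. With $g=p_u*1_A$, we have $P(x\in A_u)=g(x)$, and $P(x,y\in A_u)\le g(x)g(y)$ for $x\ne y$ \cite[Section VIII.1]{l1}. The sum in the lemma is therefore at most $C|A|\,\|p_u\|_{\ell^{4/3}}+|A|^2p_u(0)$.
\end{proof}

\subsection{Thinned profiles}
\begin{lemma}\label{thin}
For $0\le r<1$, $\mu_r=\lim_tT_t\nu_r$ exists, is quasi-stationary, and has local expectations analytic in $r$. For every $\rho$-sequence and $0\le z<1$, $T_{t_n}\nu_{za^n}\to\mu_{z\rho}$.
\end{lemma}

\begin{proof}
Apply \eqref{evol} to $\varphi=1_{\{\eta\supset A\}}$. The functions $K(A)=K_{t_n+s}(za^n;A)$ satisfy
\begin{equation}\label{hier}
\partial_sK(A)=\LL K(A)-\sum_{y\in\N\setminus A}K(A\cup\{y\})+K(A)\sum_{y\in\N}K(\{y\}),
\end{equation}
first for $z\in[0,1[$, and then for $|z|<1$ by analytic continuation. Here $\LL$ acts on the variable $A$, and is a bounded operator for each fixed $|A|$. By Proposition~\ref{prop}(i), these functions are bounded by $1$, analytic in $z$, and Lipschitz in $s$ uniformly in $n$. Along a subsequence they converge, locally uniformly in $(s,z)$ and for every $A$. The limit $K_s(z;A)$ solves \eqref{hier} for all real $s$, and $|K_s(z;A)|\le|z|^{|A|}$.

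We claim that the limit depends only on $\rho$. Let $F$ be the difference of two such limits, and suppose $F\not\equiv0$. Let $j\ge0$ be the least integer such that the coefficient $e_s(A)$ of $z^{|A|+j}$ in $F_s(z;A)$ is nonzero for some $s$ and $A$. By Cauchy's estimate, $|e_s(A)|\le2$. Subtract the two copies of \eqref{hier}. By the minimality of $j$, the last two terms contribute $O(z^{|A|+j+1})$. Hence $\partial_se_s=\LL e_s$, so that $e_s=S_ue_{s-u}$ for all $u>0$. In other words, $e_s(A)$ is the coefficient of $z^{|A|+j}$ in
\[
\sum_BS_u(A,B)F_{s-u}(z;B).
\]
These analytic functions are bounded by $2$. For $z\in[0,1[$ they tend to $0$ as $u\to\infty$, by Lemma~\ref{far} for $\M_{z\rho}$. By Vitali's theorem their coefficients tend to $0$. Thus $e\equiv0$, a contradiction.

Taking $a^n\equiv1$, the claim shows that $K_t(z;A)$ converges as $t\to\infty$ to an analytic function on the disc. This defines $\mu_r$, which is quasi-stationary because each $T_s$ is weakly continuous. Comparing a given $\rho$-sequence with $a^n\equiv\rho$ proves the last assertion.
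\end{proof}

The use of Vitali's theorem in a zero-free region is classical in equilibrium statistical mechanics; see \cite{lp}.

\subsection{The survival probability}
Set $\mu_1=\nu_1$, which is quasi-stationary, and $\lambda(\rho)=\mu_\rho(W)$. Then $\lambda(0)=0$, $\lambda(1)=2d$, and $-t^{-1}\log Z_t(\rho)\to\lambda(\rho)$ on $[0,1]$ by \eqref{evol}. Proposition~\ref{prop}(iv) gives
\begin{equation}\label{lip}
|\log Z_t(a)-\log Z_t(a')|\le Ct\sup_x|a_x-a'_x| ,
\end{equation}
so $\lambda$ is Lipschitz on $[0,1]$. By Proposition~\ref{prop}(iii), $-\log Z_t(\rho)$ is convex in $\rho$. Its derivative at $0$ is $\EE|X|\ge\sum_{x\in V}G_t(x)/G_\infty(0)$. Hence $\lambda$ is convex and $\lambda'\ge1/G_\infty(0)$. This proves the assertions of Theorem~\ref{th2} about $\lambda$.

For fixed $z<1$, Lemma~\ref{thin} shows that $T_s\nu_{za}(W)-\lambda(zm_s(a))\to0$ uniformly in $a$. Integrate in $s$, apply \eqref{lip} to $a$ and $za$, and let $z\uparrow1$. We obtain
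\begin{equation}\label{free}
\sup_a\Big|\log Z_t(a)+\int_0^t\lambda(m_s(a))\,ds\Big|=o(t).
\end{equation}
This controls only time averages of the killing rate. To reach a fixed time, we compare two opposite time changes. The idea is that of Pfister's proof of the Mermin--Wagner theorem \cite{pf}, which compares two opposite rotations.

\begin{lemma}\label{convex}
There is $C=C(d)$ such that, for every $\pi$, $t\ge1$ and $0\le s\le\frac12\log(1+t)$,
\[
P_\pi(\tau>t+s)\,P_\pi(\tau>t-s)\ge P_\pi(\tau>t)^2\exp\Big(-\frac{Cs^2}{\log(1+t)}\Big).
\]
\end{lemma}

\begin{proof}
We use the dual chain $\{X_r\}$ of \cite[Section 3.1]{af}. It consists of finitely many exclusion particles on $V$, with births at rate one at each empty site of $\N$. With $U_t(A)=P_\pi(\tau>t,\ \eta_t\cap A=\emptyset)$, duality reads $U_t(A)=\EE^A[U_0(X_t)]$.

Let $\PP$ be the law of the chain on $[0,t]$ started from $\emptyset$, and set $dQ=U_0(X_t)\,d\PP/U_t(\emptyset)$. On paths up to time $r$, $Q$ has density
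\[
U_{t-r}(X_r)/U_t(\emptyset)\le U_{t-r}(\emptyset)/U_t(\emptyset)\le e^{2dr}.
\]
Let $n_r$ be the number of jumps, births included, up to time $r$. Under $\PP$ the number $B$ of attempted births is Poisson with mean $2dr$, and each particle jumps at rate at most $2d$. Therefore $\EE e^{n_r/(1+r)}\le\EE e^{(1+4d)B}\le e^{Cr}$. By Jensen's inequality, $E_Qn_r\le C(1+r)^2$.

Let $\gamma(r)=s/((1+r)\log(1+t))\le1/2$, and let $\PP^\pm$ be the law of the chain with all rates at time $r$ multiplied by $1\pm\gamma(r)$. Since $\int_0^t\gamma=s$,
\[
U_{t\pm s}(\emptyset)/U_t(\emptyset)=E_Q[d\PP^\pm/d\PP].
\]
In the product of the two densities the compensators cancel, leaving $\prod(1-\gamma(r)^2)$ over the jump times. Jensen's inequality and an integration by parts give
\[
\log\frac{U_{t+s}(\emptyset)U_{t-s}(\emptyset)}{U_t(\emptyset)^2}\ge-2E_Q\int_0^t\gamma(r)^2\,dn_r\ge-\frac{Cs^2}{\log(1+t)} .\qedhere
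\]
\end{proof}

\subsection{Removing the thinning}
Take a $\rho$-sequence, with $0\le\rho\le1$. By \eqref{evol}, we can pass to a subsequence along which $T_{t_n+s}\nu_{a^n}\to\pi_s\in\M_\rho$ for all real $s$. Then $\pi_{s+u}=T_u\pi_s$.

By Lemma~\ref{convex}, a primitive of the continuous function $s\mapsto\pi_s(W)$ is midpoint concave. So $\pi_s(W)$ is nonincreasing. By Jensen's inequality, \eqref{free} and Lemma~\ref{far}, as $u\to\infty$,
\[
\int_{-u}^0\pi_s(W)\,ds=-\log\pi_{-u}(Z_u)\le\int_0^u\pi_{-u}(\lambda(m_s))\,ds+o(u)=\lambda(\rho)u+o(u).
\]
These two facts imply that $\pi_s(W)\le\lambda(\rho)$ for every $s$.

On the other hand, by Proposition~\ref{prop}(iii) and Lemma~\ref{thin}, $\pi_s$ stochastically dominates the increasing limit $\bar\mu=\lim_{z\uparrow1}\mu_{z\rho}$. This measure is quasi-stationary, and $\bar\mu(W)=\lambda(\rho)$ because $\lambda$ is continuous. Hence $g_s(x)=\pi_s(\eta(x))-\bar\mu(\eta(x))$ is nonnegative and vanishes on $\N$.

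Suppose that $g_s(x)=0$ for all $s$, at some site $x$. In a monotone coupling of $\pi_s$ and $\bar\mu$, the configurations then agree on $\N\cup\{x\}$. So $\Cov(\eta(x),W)$ is the same under both measures. Subtracting their equations \eqref{dens} gives $\Delta_Vg_s(x)=0$, and $g_s$ must vanish at the neighbors of $x$. Since $V$ is connected, $g\equiv0$, and thus $\pi_s=\bar\mu$.

We have shown that $\M_\rho=\{\bar\mu\}$, and the choice $a^n\equiv\rho$ gives $\bar\mu=\mu_\rho$. For $\rho=1$, this also proves the continuity of the family at $1$. Theorem~\ref{th2} follows.\qed

\subsection{Proof of Corollary~\ref{cor}}
Let $\alpha_t$ be the law of $m_t(\eta_0)$ under $P_\pi(\cdot\,|\,\tau>t)$. Conditioning on $\eta_0$ and using \eqref{unif},
\begin{equation}\label{mix}
T_t\pi(\varphi)=\int\mu_r(\varphi)\,\alpha_t(dr)+o(1).
\end{equation}
If $\pi$ is quasi-stationary and $\alpha$ is a limit point of $\alpha_t$, then $\pi=\int\mu_r\,\alpha(dr)$. The function $P_\pi(\tau>t)=\int e^{-\lambda(r)t}\alpha(dr)$ is a pure exponential and $\lambda$ is injective, so $\alpha$ is a point mass. This proves (i). Part (ii) follows from \eqref{unif}, since $\rho\mapsto\mu_\rho$ is a homeomorphism onto its image.

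For (iii), the inequalities of H\"older and Hoeffding give $\pi(|m_t-\rho|>\epsilon)\le C\exp(-c\epsilon^2t^{d/2})$. As $P_\pi(\tau>t)\ge e^{-2dt}$ and $d>2$, we get $\alpha_t\to\delta_\rho$, and \eqref{mix} concludes.\qed

\section{A priori bounds for $d\ge5$}\label{s5}
From now on $d\ge5$, so that $\sum h(x)^2<\infty$. Fix $0<\rho<1$, and write $\nu=\nu_\rho$, $\lambda=\lambda(\rho)$, $\lambda'=\lambda'(\rho)$ and $\beta=d/2-2$. Constants may depend on $d$ and $\rho$. By reversibility, $f_t(\eta)=Z_t(\eta)/Z_t(\rho)$. Define $\varepsilon_t$ by
\[
1+\varepsilon_t=\|f\|_2^2\,e^{\lambda t}Z_t(\rho).
\]
We take the following facts from \cite[Section 2]{af}: $f_t\to f$ in $L^2(\nu)$; $\varepsilon_t\to0$; the self-adjoint operator $H=-\LL-\lambda$ is nonnegative; and $Hf=0$.

\subsection{Proof of Theorem~\ref{th1} (iii): Moments}
Let $D_xu(\eta)=u(\eta\cup\{x\})-u(\eta\setminus\{x\})$. Since $Z_t$ is affine in $a_x$,
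\begin{equation}\label{Dlog}
D_x\log f_t(\eta)=-\log\big(1+J^t_x(\eta\cup\{x\})\big),\qquad\text{so}\quad|D_x\log f_t|\le Ch(x).
\end{equation}
Reveal the sites one at a time. The martingale increment of $\log f_t$ at $x$ is bounded by $Ch(x)$. By Hoeffding's lemma, for all real $p$,
\[
\log\nu\big(e^{p(\log f_t-\nu(\log f_t))}\big)\le C\sum_x\min\big(|p|h(x),p^2h(x)^2\big)\le C(1+|p|)^{d/(d-2)} .
\]
The case $p=1$ and Jensen's inequality give $-C\le\nu(\log f_t)\le0$. Thus $\log\nu(f_t^p)\le C(1+|p|)^{d/(d-2)}$, and the same holds for $f$ by Fatou's lemma. This is the upper bound in (iii). It also follows that $f$ and $1/f$ have all moments, that $f_t\to f$ in every $L^p$, and that $|D_x\log f|\le Ch(x)$ almost surely.

For the lower bound, let $E_R$ be the event that $\{|x|\le R\}$ is empty, and let $a=\rho1_{\{|x|>R\}}$. By \eqref{evol} and Proposition~\ref{prop}(iii), $\nu(f_t|E_R)=Z_t(a)/Z_t(\rho)$ is nondecreasing in $t$. For $s\le R^2$ we have $m_s(a)\le\rho-c$. Hence \eqref{free} at $t=R^2$ gives $\nu(f|E_R)\ge e^{cR^2}$ for large $R$. Therefore
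\[
\nu(f^p)\ge\nu(E_R)\,\nu(f|E_R)^p\ge\exp(cpR^2-CR^d),
\]
and we take for $R$ a small multiple of $p^{1/(d-2)}$.\qed

\subsection{Two weighted inequalities}
Put $\DD(u)=\sum_b\|f\nabla_bu\|_2^2$.

\begin{lemma}\label{ineq}
Assume that $fu\in L^2(\nu)$ and that $\omega(x)=\|fD_xu\|_2$ is square summable. Then, for $R\ge1$,
\[
\text{(a)}\quad\inf_{\theta\in\mathbb R}\|f(u-\theta)\|_2^2\le C\sum_x\omega(x)^2,\qquad
\text{(b)}\quad\sum_{|x|\le R}\omega(x)^2\le CR^2\,\DD(u).
\]
\end{lemma}

\begin{proof}
(a) This is a perturbation argument in the manner of \cite{as}. Let $g(\eta)$ be $f$ evaluated after emptying $\{|x|\le R_0\}$. Then $g/f$ and $f/g$ are bounded, and $|D_x\log g|\le Ch(x)1_{\{|x|>R_0\}}$ with $C$ independent of $R_0$. Choose $\theta$ such that $v=g(u-\theta)$ has mean zero. By the Efron--Stein inequality,
\[
\|v\|_2^2\le\sum_x\|D_xv\|_2^2\le C\sum_x\|gD_xu\|_2^2+C\|v\|_2^2\sum_{|x|>R_0}h(x)^2 .
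\]
For large $R_0$, the last term is absorbed by the left side.

(b) For $b=\{x,y\}$ we have $D_yu=(D_xu)^b-D_y\nabla_bu$. A flip at $y$ changes $f$ and $\nu$ by bounded factors, so $\|fD_y\nabla_bu\|_2\le C\|f\nabla_bu\|_2$. Also $f^b\le e^{C(h(x)+h(y))}f$. Hence
\begin{equation}\label{step}
\omega(y)\le e^{C(h(x)+h(y))}\omega(x)+C\|f\nabla_bu\|_2 ,
\end{equation}
and the same holds with $x$ and $y$ exchanged. Set $\omega(0)=0$, and let $\omega$ attain its maximum at $x_0\in V$. By \eqref{step}, $\sum h^2<\infty$ and the Sobolev inequality on $\ZZ^d$,
\[
\Sigma:=\|\omega\|_{\ell^{2d/(d-2)}}\le C\|\nabla\omega\|_{\ell^2}\le C\big(\omega(x_0)+\DD(u)^{1/2}\big).
\]
For $L\ge1$, some $y\in V$ within distance $L$ of $x_0$ has $\omega(y)\le CL^{1-d/2}\Sigma$. Join $y$ to $x_0$ by at most $d$ straight segments, with a detour of at most four steps around the origin if needed. The sum of $h$ along this path is bounded by a constant depending only on $d$. Iterating \eqref{step} gives
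\[
\omega(x_0)\le CL^{1-d/2}\Sigma+CL\,\DD(u)^{1/2}.
\]
For a large fixed $L$, the last two displays yield $\Sigma\le C\DD(u)^{1/2}$. H\"older's inequality gives (b).
\end{proof}

\subsection{An upper bound on the rate}
Let $\phi_t=(1+\varepsilon_t)f_t/f$. Then $\phi_t$ is bounded in every $L^p$ and tends to $1$ there, and $|D_x\log\phi_t|\le Ch(x)$. Set $M_k(t)=\nu(f^2(\phi_t-1)^{2k})$. Since $f\phi_t=\|f\|_2^2\,e^{-tH}1$,
\begin{equation}\label{M1}
\nu(f^2(\phi_t-1))=0,\qquad M_1(t)=\big\|e^{-tH}(\|f\|_2^2-f)\big\|_2^2=\|f\|_2^2\,\varepsilon_{2t}.
\end{equation}
The next proof cuts space at distance of order $\sqrt t$, as is done in \cite{jlqy} for relaxation to equilibrium.

\begin{lemma}\label{rate}
For $t\ge1$ and $p<\infty$, $\|f(\phi_t-1)\|_p\le C_pt^{-\beta/2}$. Moreover,
\begin{equation}\label{near}
\sum_{|x|\le R}\|fD_x\phi_t\|_2^2\le CR^2t^{-\beta-1}\qquad(R\ge1).
\end{equation}
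\end{lemma}

\begin{proof}
The form of $-\LL$ is $\mathcal E(u,v)=\frac12\sum_b\nu(\nabla_bu\nabla_bv)+\nu(Wuv)$, and $\sum_b\|\nabla_bu\|_2^2\le C\sum_x\|D_xu\|_2^2$. Any $u\in L^2$ for which the last sum is finite is thus the limit, in the form norm, of its conditional expectations on boxes. In particular every $f\phi_t^j$, $j\ge0$, is in the form domain. If $u$ and $v$ are polynomials in $\phi_t$, then $Hf=0$ gives
\[
\mathcal E(fu,fv)-\lambda\nu(f^2uv)=\mathcal E(fu,fv)-\mathcal E(f,fuv)=\frac12\sum_b\nu(ff^b\,\nabla_bu\,\nabla_bv).
\]
For $t>0$, the map $t\mapsto f\phi_t$ is $C^1$ in $L^2$ and continuous in every $L^p$, so we may differentiate $M_k$. With $w=(\phi_t-1)^k$,
\begin{equation}\label{diss}
-M_k'(t)=k\sum_b\nu\big(ff^b\,\nabla_b\phi_t\,\nabla_b[(\phi_t-1)^{2k-1}]\big)\ge c\,\DD(w).
\end{equation}
We used $f^b\ge cf$ and $(x-y)(x^{2k-1}-y^{2k-1})\ge\frac{2k-1}{k^2}(x^k-y^k)^2$.

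We prove $M_k(t)\le Ct^{-k\beta}$ by induction on $k$, with constants depending on $k$. The case $k=0$ is trivial. For $k\ge1$, put $\psi=|\phi_t-1|$. From $|D_x\phi_t|\le Ch(x)(1+\psi)$ we get
\[
|D_xw|\le C\big(h(x)\psi^{k-1}+h(x)\psi^k+h(x)^k\big).
\]
Apply Lemma~\ref{ineq}(a) to $w$. For $|x|\le R$, use Lemma~\ref{ineq}(b) and \eqref{diss}. For $|x|>R$, use the last display and $\sum_{|x|>R}h(x)^2\le CR^{-2\beta}$. This gives
\[
M_k\le C\,\nu(f^2w)^2-C_0R^2M_k'+CR^{-2\beta}(M_{k-1}+M_k)+CR^{-2k\beta}.
\]
The first term on the right vanishes if $k=1$, by \eqref{M1}. If $k\ge2$, it is at most $CM_{k-1}^{k/(k-1)}$ by H\"older's inequality. Choose $R$ with $C_0R^2=t/(2k\beta+2)$. For large $t$ we have $CR^{-2\beta}\le1/2$, and the induction hypothesis yields
\[
M_k\le-\frac{t}{k\beta+1}M_k'+Ct^{-k\beta},\qquad\text{that is,}\qquad(t^{k\beta+1}M_k)'\le C .
\]
This completes the induction. For integer $p$, the first claim follows from $\|f(\phi_t-1)\|_p^{2p}\le M_p(t)\,\nu(f^{2p-2})$.

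Finally, $M_1$ is convex and nonincreasing, by \eqref{M1} and the spectral theorem. So $\DD(\phi_t)\le-CM_1'(t)\le CM_1(t/2)/t$, and Lemma~\ref{ineq}(b) gives \eqref{near}.
\end{proof}

\section{Proof of Theorem~\ref{th1} (i) and (ii)}\label{s6}
\subsection{The cost of one particle}
\begin{lemma}\label{cost}
As $t\to\infty$, $\ \Theta_t(\eta):=t^{-1}\sum_{x\in\eta}|J^t_x(\eta)-\lambda'G_t(x)|\to0$ in $\nu$-probability.
\end{lemma}

\begin{proof}
Let $B=\{x\in\eta:J_x^t(\eta)<\lambda'G_t(x)\}$, and let $\Theta_t^-\le\lambda'$ be the contribution of $B$ to $\Theta_t$. Fix $0<\delta<\rho/2$. By Proposition~\ref{prop}(iii) and \eqref{free}, uniformly in $\eta$,
\[
\delta\sum_{x\in B}J^t_x(\eta)\ge\log\frac{Z_t(\eta-\delta1_B)}{Z_t(\eta)}
=\int_0^t\big[\lambda(m_s(\eta))-\lambda(m_s(\eta)-\delta m_s(1_B))\big]ds+o(t).
\]
The integrand is nonnegative. By convexity, it is at least $\delta m_s(1_B)\lambda'(\rho-2\delta)$ when $m_s(\eta)\ge\rho-\delta$. Since $\int_0^tm_s(1_B)\,ds=\sum_{x\in B}G_t(x)\le t$,
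\[
\Theta_t^-\le\lambda'(\rho)-\lambda'(\rho-2\delta)+\frac{\lambda'}t\int_0^t1_{\{m_s(\eta)<\rho-\delta\}}\,ds+o(1).
\]
Now $m_s\to\rho$ in $L^2(\nu)$. Letting $t\to\infty$ and then $\delta\to0$ shows that $\Theta_t^-\to0$ in $L^2(\nu)$. Hence $\nu(f_t\Theta_t^-)\to0$.

It remains to compute the mean of the signed sum. Since $Z_t$ is affine in each variable, $\nu(f_t\,\eta(x)J^t_x)=\rho J_x^t(\rho)$. Derivatives of convex functions converge at points where the limit is differentiable, so
\[
\frac1t\,\nu\Big(f_t\sum_{x\in\eta}J^t_x\Big)=-\frac\rho t\,\frac d{d\rho}\log Z_t(\rho)\longrightarrow\rho\lambda' .
\]
Also $t^{-1}\nu(f_t\sum_{x\in\eta}G_t(x))=t^{-1}\int_0^t\nu(f_tm_s)\,ds\to\rho$. Thus $\nu(f_t(\Theta_t-2\Theta_t^-))\to0$, and so $\nu(f_t\Theta_t)\to0$. Since $\nu(1/f_t)$ is bounded, $\nu(\Theta_t^{1/2})\to0$.
\end{proof}

\subsection{Linearization}
\begin{lemma}\label{lin}
As $t\to\infty$, $\ \sum_x\|f(D_x\phi_t-\lambda'\Gamma_t(x))\|_2^2=o(t^{-\beta})$.
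\end{lemma}

\begin{proof}
Fix $0<\delta<1$ and let $t$ be large. By \eqref{near} and $\Gamma_t\le Ct^{1-d/2}$, the sites $|x|\le\delta\sqrt t$ contribute at most $C\delta^2t^{-\beta}$. Both $\|fD_x\phi_t\|_2$ and $\Gamma_t(x)$ are at most $Ch(x)$, so the sites $|x|\ge\sqrt t/\delta$ contribute at most $C\delta^{2\beta}t^{-\beta}$.

Let $x$ be uniformly distributed on the remaining annulus, independently of $\eta\sim\nu$, and set
\[
Y_s=t^{d/2-1}f\,\big(D_x\phi_s-\lambda'\Gamma_s(x)\big),\qquad s\ge t.
\]
The annulus has of order $t^{d/2}$ sites, so it suffices to prove $EY_t^2\to0$. On the annulus $h(x)\le C_\delta t^{1-d/2}$, so the $Y_s$ are bounded in $L^4$.

Fix $M\ge1$. By Lemma~\ref{cost} and \eqref{Dlog},
\[
\eta(x)\,t^{d/2-1}\big(D_x\log f_{Mt}+\lambda'G_{Mt}(x)\big)\to0\quad\text{in probability.}
\]
The factor $\eta(x)$ can be dropped, because it is independent of the other factor. Subtract the same statement for $M=1$. Since $\log\phi_t-\log\phi_{Mt}$ and $\log f_t-\log f_{Mt}$ differ by a constant, and $G_{Mt}-G_t=\Gamma_t-\Gamma_{Mt}$, we get
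\[
t^{d/2-1}\big[(D_x\log\phi_t-\lambda'\Gamma_t(x))-(D_x\log\phi_{Mt}-\lambda'\Gamma_{Mt}(x))\big]\to0
\]
in probability. Moreover $D_x\phi_s=\phi_s\,(1+O(h(x)))\,D_x\log\phi_s$, where $\phi_s\to1$ in probability and $t^{d/2-1}D_x\log\phi_s$ is bounded. Hence $Y_t-Y_{Mt}\to0$ in probability, and therefore in $L^2$.

Finally, \eqref{near} at time $Mt$ with $R=\sqrt t/\delta$, together with $\Gamma_{Mt}\le C(Mt)^{1-d/2}$, gives $EY_{Mt}^2\le C_\delta M^{1-d/2}$. So $\limsup_tEY_t^2\le C_\delta M^{1-d/2}$, and we let $M\to\infty$.
\end{proof}

\subsection{The constants}
Let $\sigma_t^2=\nu(\xi_t^2)$. By the local limit theorem,
\[
\sigma_t^2=\rho(1-\rho)\lambda'^2\Big(\int_t^\infty\!\!\int_t^\infty p_{s+u}(0)\,ds\,du-\Gamma_t(0)^2\Big)\sim\kappa\,(2t)^{-\beta}.
\]
The variable $\xi_t/\sigma_t$ is a sum of independent terms whose sizes tend to $0$ uniformly. It is bounded in every $L^p$, by Hoeffding's inequality. By the central limit theorem it is asymptotically standard Gaussian, and asymptotically independent of any finite set of coordinates. Approximating $g\in L^2(\nu)$ by local functions, we get, for continuous $\Psi$ of polynomial growth,
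\begin{equation}\label{clt}
\nu\big(g\,\Psi(\xi_t/\sigma_t)\big)\longrightarrow\nu(g)\,E\Psi(\zeta).
\end{equation}

Since $D_x\xi_t=\lambda'\Gamma_t(x)$, Lemmas~\ref{lin} and~\ref{ineq}(a) give numbers $\theta_t$ with $\|f(\phi_t-\xi_t-\theta_t)\|_2=o(\sigma_t)$. Take the scalar product with $f$. We have $\nu(f^2\phi_t)=\nu(f^2)$ by \eqref{M1}, and $\nu(f^2\xi_t)=o(\sigma_t)$ by \eqref{clt}. Hence $\theta_t=1+o(\sigma_t)$, and
\begin{equation}\label{final}
\|f(\phi_t-1-\xi_t)\|_p=o(\sigma_t)
\end{equation}
for $p=2$. By Lemma~\ref{rate}, the left side is $O(\sigma_t)$ for every finite $p$. Interpolation then gives \eqref{final} for every finite $p$.

By \eqref{clt}, $\|f\xi_t\|_p\sim\sigma_t\|f\|_p(E|\zeta|^p)^{1/p}$. For $p=2$, \eqref{M1} and \eqref{final} give $\varepsilon_{2t}\sim\sigma_t^2$. Thus $\varepsilon_t\sim\kappa t^{-\beta}$, which is (ii). Lastly, $f\phi_t-f_t=\varepsilon_tf_t$ is $o(\sigma_t)$ in every $L^p$, so \eqref{final} gives (i).\qed

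\begin{thebibliography}{99}
\bibitem{as} S. Aida and I. Shigekawa. Logarithmic Sobolev inequalities and spectral gaps: perturbation theory. {\em J. Funct. Anal.} 126 (1994), 448--475.
\bibitem{ad1} A. Asselah and P. Dai Pra. Quasi-stationary measures for conservative dynamics in the infinite lattice. {\em Ann. Probab.} 29 (2001), 1733--1754.
\bibitem{ad2} A. Asselah and P. Dai Pra. Hitting times for special patterns in the symmetric exclusion process on $\ZZ^d$. {\em Ann. Probab.} 32 (2004), 3301--3323.
\bibitem{af} A. Asselah and P. A. Ferrari. Regularity of quasi-stationary measures for simple exclusion in dimension $d\ge5$. {\em Ann. Probab.} 30 (2002), 1913--1932. arXiv:math/0109189.
\bibitem{bbl} J. Borcea, P. Br\"and\'en and T. M. Liggett. Negative dependence and the geometry of polynomials. {\em J. Amer. Math. Soc.} 22 (2009), 521--567.
\bibitem{jlqy} E. Janvresse, C. Landim, J. Quastel and H.-T. Yau. Relaxation to equilibrium of conservative dynamics I: zero-range processes. {\em Ann. Probab.} 27 (1999), 325--360.
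\bibitem{lp} J. L. Lebowitz and O. Penrose. Analytic and clustering properties of thermodynamic functions and distribution functions for classical lattice and continuum systems. {\em Comm. Math. Phys.} 11 (1968), 99--124.
\bibitem{l1} T. M. Liggett. {\em Interacting Particle Systems}. Springer, 1985.
\bibitem{l2} T. M. Liggett. Distributional limits for the symmetric exclusion process. {\em Stochastic Process. Appl.} 119 (2009), 1--15. arXiv:0710.3606.
\bibitem{mvk} B. Meerson, A. Vilenkin and P. L. Krapivsky. Survival of a static target in a gas of diffusing particles with exclusion. {\em Phys. Rev. E} 90 (2014), 022120.
\bibitem{pf} C.-E. Pfister. On the symmetry of the Gibbs states in two dimensional lattice systems. {\em Comm. Math. Phys.} 79 (1981), 181--188.
\end{thebibliography}
\end{document}
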